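# The Floer cohomology ring of the iterates of a Dehn twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs, Yao and Zhao proved that the Floer differential and product for powers of a Dehn twist split into a local part and a Morse part. We prove such a splitting for arbitrary exact symplectomorphisms supported in a Liouville subdomain. We then use it to determine the ring $\bigoplus_{d\ge0}HF^*(M,\tau^d)$ over $\mathbb Z$, for a Dehn twist $\tau$ in any Liouville domain or closed symplectically aspherical manifold of dimension at least four. We deduce their two conjectures on twisted loop spaces with $\mathbb F_2$ coefficients, and the arc–Floer conjecture for all semihomogeneous singularities in at least three variables.

## 1. Introduction

The coefficient ring $\mathbb K$ is $\mathbb Z$ or a field. We write $HF^*(M,\phi)$ for fixed point Floer cohomology, with small positive slope at $\partial M$. In the conventions of §2, $\tau$ denotes the inverse of Seidel's model twist. Thus $HF^*(M,\tau^d)$ is the group called $HF^*(\phi^d)$ in [JYZ, §1.4].

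### Known results

For surfaces, the ring of iterates of a Dehn twist was computed in [YZ, JYZ0]. In dimension $2n\ge4$, the best results I know are the following.

* Jeffs–Yao–Zhao [JYZ] prove the splitting of the differential and product for powers of one Dehn twist in a Liouville domain. For other maps they give a criterion for the differential only. They compute the groups when $n=2$, $d$ is even and $\mathbb K=\mathbb F_2$. The remaining groups and the product are left to future work.
* Kim–Kwon [KK, Theorem 3.3] prove an additive exact triangle over $\mathbb F_2$ for any exact symplectomorphism supported in a Liouville subdomain.
* Pedrotti [Pe] computes the groups for disjoint twists with exponents $\pm1$ in a large class of closed manifolds, extending work of Seidel.
* Krutowski [Kr] proves that rings of iterates are graded commutative on closed monotone or Calabi–Yau manifolds.

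### New results

Let $(M^{2n},\omega)$ be connected. Let $(U,\lambda)\subset\operatorname{int}M$ be a nonempty, possibly disconnected Liouville domain of codimension zero, with $d\lambda=\omega$. Put $Y=\partial U$ and $W=M\setminus\operatorname{int}U$. Assume one of:

* **(E)** $M$ is a Liouville domain whose Liouville form extends $\lambda$.
* **(A)** $M$ is closed, $\omega|_{\pi_2(M)}=0$, and the components of $U$ are simply connected.

Let $\mathcal G$ be the group of diffeomorphisms $\phi$ with $\phi^*\lambda-\lambda=dF_\phi$, where $\phi$ and $F_\phi$ are compactly supported in $\operatorname{int}U$.

**Theorem A.** There is a covering $M=U^+\cup V$, where $U^+$ is $U$ with a collar added, $V$ is $W$ with a collar removed, and $U^+\cap V\cong[r_-,r_+]\times Y$. There are regular Floer data for all elements and all pairs of elements of $\mathcal G$ such that:

1. A curve counted by the differential or the product lies in $U^+$ if its output does. It lies in $V$ if its output does.
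2. Projecting onto the generators in $U^+$, in $V$ and in $U^+\cap V$ gives maps
$$\mathrm{res}:HF^*(M,\phi)\to HF^*(U,\phi),\quad \rho_M:HF^*(M,\phi)\to H^*(W),\quad \rho:HF^*(U,\phi)\to H^*(Y).$$
These fit into a Mayer–Vietoris exact sequence
$$\cdots\to HF^*(M,\phi)\to HF^*(U,\phi)\oplus H^*(W)\to H^*(Y)\to HF^{*+1}(M,\phi)\to\cdots.$$
For $\phi=\mathrm{id}$ they are the ordinary restriction maps.
3. For all $\phi,\psi\in\mathcal G$, the three maps intertwine the products $HF^*(\phi)\otimes HF^*(\psi)\to HF^*(\phi\psi)$ and the cup products.

Part 1 gives the splitting formulas of [JYZ], now for arbitrary and possibly noncommuting $\phi,\psi$. In case (E), the additive statements are close to those of [KK]. The statements about products are what make the next theorem possible.

Let $n\ge2$, $R_d=HF^*(D^*S^n,\tau^d)$ and $R=\bigoplus_{d\ge0}R_d$. We call $d$ the *weight*.

**Theorem B.** (i) There is an isomorphism of bigraded rings
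$$R\cong\begin{cases}\mathbb K[a,S,\sigma]/(a^2)&\text{if $n$ is odd or }\operatorname{char}\mathbb K=2,\\ \mathbb K[a,S,\nu,T]/(a^2,\ a\nu,\ \nu^2,\ 2aS)&\text{otherwise.}\end{cases}$$
The generators and the ring map $\rho:R\to H^*(S^*S^n)$ are as follows.

| | $a$ | $S$ | $\sigma$ | $\nu$ | $T$ |
|---|---|---|---|---|---|
| weight | $0$ | $1$ | $1$ | $1$ | $2$ |
| degree | $n$ | $0$ | $n-1$ | $2n-1$ | $2n-2$ |
| image under $\rho$ | pullback of the generator of $H^n(S^n)$ | $1$ | a generator | a generator | $0$ |

(ii) Let $M$ be a Liouville domain, or closed with $\omega|_{\pi_2(M)}=0$. Let $L=L_1\sqcup\dots\sqcup L_p$ be disjoint Lagrangian spheres, and let $\phi=\prod\tau_{L_i}^{k_i}$ with all $k_i\ge1$. For every $d\ge1$,
$$HF^*(M,\phi^d)\cong\Big\{(x_1,\dots,x_p,y)\in\prod_iR_{dk_i}\times H^*(M\setminus L)\ :\ \rho(x_i)=y|_{S^*L_i}\text{ for all }i\Big\}.$$
The pair-of-pants product is componentwise multiplication. The weight zero part $H^*(M)$ acts by restriction to each $L_i$ and to $M\setminus L$.

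(iii) In particular, for one sphere and $d\ge1$,
$$HF^*(M,\tau^d)\cong H^*(M\setminus L)\oplus\bigoplus_{1\le j<d/2}H^{*-2j(n-1)}(S^*S^n)\oplus\begin{cases}H^{*-d(n-1)}(S^n)&d\text{ even},\\0&d\text{ odd}.\end{cases}$$

Degrees in $M$ are read modulo 2, or in $\mathbb Z$ if $c_1(M)=0$. For $n=2$, $d$ even and $\mathbb K=\mathbb F_2$, part (iii) recovers the computation in [JYZ].

The Floer cohomology $HF^*(\tau^d_\infty)$ of the *wrapped* twist is the direct limit of the Floer groups of $\tau^d$ on $D^*S^n$ as the slope tends to infinity. Put
$$\Lambda_d=\{\gamma:[0,1]\to S^n\ :\ \gamma(1)=(-1)^d\gamma(0)\}.$$

**Theorem C.** There are isomorphisms $HF^{*+d(n-1)}(\tau^d_\infty;\mathbb F_2)\cong H_{n-*}(\Lambda_d;\mathbb F_2)$ carrying the pair-of-pants product to the Chas–Sullivan type product of §5.

Both the additive and the multiplicative statement are conjectured in [JYZ, §1.1]. The additive one could also be derived from [APS].

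Finally, let $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ be *semihomogeneous* of degree $m\ge2$. This means that its lowest homogeneous part $f_m$ has an isolated singularity. Let $\mu$ be its symplectic monodromy, and let
$$\mathcal X_d=\{\gamma\in(z\mathbb C[z]/z^{d+1})^{n+1}\ :\ f(\gamma)=z^d\}.$$

**Theorem D.** For all $n\ge2$, $m\ge2$ and $d\ge1$, we have $HF^*(\mu^d;\mathbb Z)\cong H_c^{*+2nd}(\mathcal X_d;\mathbb Z)$.

This is the arc–Floer conjecture of [BFLN] for these singularities, in the grading where the unit has degree zero. De Lorenzo Poza and Huang [LH] proved it under numerical conditions, for example $m<(n+1)/2$ or $m>2n$. Plane curves are treated in [BL].

Closed manifolds with $\omega|_{\pi_2}\ne0$, such as K3 surfaces, are not covered by this paper.

## 2. Conventions and standard facts

We set $\omega(\cdot,X_H)=dH$ and write $\phi^t_H$ for the flow. On a collar, $\lambda=r\alpha$ and $X_{h(r)}$ is $h'(r)$ times the Reeb field. We say $J$ has *contact type* if $dr\circ J=-\lambda$.

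Generators are Hamiltonian orbits with $x(t)=\phi(x(t+1))$, with their usual orientation lines. Operations count sections $u$ of a flat $M$-bundle over a cylinder or pair of pants $\Sigma$, satisfying $(du-X_K)^{0,1}=0$. Here $K$ is a Hamiltonian-valued one-form. Inputs are at $s=+\infty$ and the output is at $s=-\infty$. For $\Sigma'\subset\Sigma$, the energy is
$$E(u|\Sigma')=\tfrac12\int_{\Sigma'}|du-X_K|^2=\int_{\Sigma'}u^*(\omega-dK)+\int_{\Sigma'}\mathcal R_K(u).\tag{1}$$
The term $\mathcal R_K$ is the curvature, and $\mathcal R_{H\beta}=H\,d\beta$.

If the monodromies lie in $\mathcal G$, the bundle is trivial outside $U$. In case (E), the functions $F_\phi$ give a primitive of $\omega$ on the total space which equals the Liouville form outside $U$.

In case (A) we apply Stokes' theorem in the universal cover $\tilde M$. There $\omega$ has a primitive which equals $\lambda$ on every lift of $U$ and of its collar, because these lifts are simply connected. Each $\phi\in\mathcal G$ has a lift $\tilde\phi$ supported in the lifts of $U$. We use the twisted loops which lift to $\tilde\phi$-twisted loops. Their action does not depend on the lift, so no Novikov ring is needed. All generators below lie in a collar enlargement of $U$ or are constant, so they are of this kind. Sections lift too, since $\pi_1(\Sigma)$ is generated by loops around the ends.

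We use the following standard facts [Ul, Se2, Se3, Mc]. They also hold for exact symplectomorphisms which equal a time of the Reeb flow near the boundary. Call a slope $s$ *allowed* if the Hamiltonian $sr$ has no twisted orbits near the boundary.

* **(F1)** For allowed slopes $s\le s'$ there is a continuation map $HF^*(\phi;s)\to HF^*(\phi;s')$. It is an isomorphism if all slopes in $[s,s']$ are allowed.
* **(F2)** The products add slopes, are associative, and commute with continuation. For small $\varepsilon>0$, $HF^*(\mathrm{id};\varepsilon)$ is the ordinary cohomology ring. Multiplication by its unit, on either side, is the continuation map.
* **(F3)** The complex $CF^*(\phi^{-1};s)$ is dual to $CF^{2n-*}(\phi;-s)$.

## 3. Proof of Theorem A

As in [JYZ], we combine the integrated maximum principle of Abouzaid–Seidel [AS] with a crossing estimate of the kind due to Usher [Us] and Hein [He]. We prove both with constants independent of the monodromies, so that one Hamiltonian serves all of $\mathcal G$.

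### 3.1. Small Hamiltonians

Fix a collar of $Y=\{r=1\}$ outside $U$. Fix a compatible $J_0$ of contact type on this collar and near $\partial M$. Fix four surfaces with one-forms $\beta$, such that $d\beta\le0$ and $\beta=w\,dt$ on each end:

* the two cylinders with $\beta=dt$ and $\beta=2\,dt$;
* a continuation cylinder with $\beta=w(s)\,dt$, where $w=1$ at the input and $w=2$ at the output;
* a pair of pants with $d\beta=0$, where $w=1$ at the inputs and $w=2$ at the output.

**Lemma 1.** There is a $C^\infty$-open neighbourhood $\mathcal U$ of $(0,J_0)$ such that every autonomous pair $(H,J)\in\mathcal U$ has the following properties in the untwisted theory.

(a) All orbits of $X_H$ of period at most 2 are constant.

(b) For $w=1,2$, the Floer cylinders of $wH$ between nondegenerate critical points are gradient lines. They are regular if the gradient flow is Morse–Smale.

(c) Let $K$ be $H\beta$ or a sufficiently small compactly supported perturbation of it. Every solution asymptotic to nondegenerate critical points closes up to a null-homotopic sphere.

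*Proof.* This is essentially classical [SZ]. Part (a) holds for every $C^1$-small vector field.

Consider solutions $u_i$ for data tending to $(0,J_0)$. Their energies tend to zero by (1), and there is no bubbling. Hence $\sup|du_i|\to0$. The compact core of $\Sigma$ and each circle in the ends therefore have images of small diameter. So $u_i$ is homotopic to a map factoring through a tree, which proves (c).

For (b), suppose $\partial_tu_i\not\equiv0$. Translate so that $|\partial_tu_i|$ is maximal on $s=0$. A subsequence of $u_i$ converges locally to a constant, and we work in a chart there. Differentiating Floer's equation in $t$ shows that $\partial_tu_i/\sup|\partial_tu_i|$ subconverges to a nonzero bounded holomorphic map $\mathbb R\times S^1\to\mathbb C^n$. This map is constant and has mean zero on each circle, a contradiction.

Along a gradient line, the linearised operator is $\partial_s+i\partial_t+A(s)$ with $A$ small. It is invertible on functions of mean zero in $t$. On $t$-independent functions it is the Morse linearisation. ∎

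### 3.2. The Hamiltonian

In the part $r>1$ of the collar, choose disjoint compact intervals $I_-<I_0<I_+$ with midpoints $r_-,r_0,r_+$. Put
$$N_\pm=I_\pm\times Y,\qquad U^+=\{r\le r_+\},\qquad V=\{r\ge r_-\}.$$
Sublevel sets of $r$ are understood to include $U$, and superlevel sets to include the rest of $M$.

Choose $H_0\ge0$ with $(H_0,J_0)\in\mathcal U$ as follows. It is constant on $U$, it is a function of $r$ with negative derivative for $1<r<r_0$, and it vanishes for $r\ge r_0$.

Choose a function $G\ge0$ which vanishes for $r\le\max I_-$, depends only on $r$ up to $\max I_+$, and equals $(r-r_0)^2$ on $[\min I_0,\max I_+]$. Beyond $N_+$, require $G$ to be Morse without local minima, and to be a positive multiple of the collar coordinate near $\partial M$. This is possible because every component of that region meets $N_+$.

Choose a Morse function $G_Y\ge0$ on $Y$ whose local minima all have value zero. Choose a cutoff $\chi(r)\geq 0$ supported in $I_0$ and equal to 1 near $r_0$. Set
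$$H=H_0+\delta G+\delta'\chi G_Y,\qquad 0<\delta'\ll\delta\ll1.$$

Then $H\ge0$, and $H$ is $\mathcal G$-invariant. On $V$ it is Morse, with critical points on $\{r=r_0\}$ and beyond $N_+$. All its local minima in $V$ have value zero. Its gradient points outward along the boundaries of $V$ and of $U^+\cap V$.

On $N_\pm$ write $H=h(r)$ and $c(r)=h(r)-rh'(r)$. Then
$$c\ge c_->0\ \text{ on }I_-,\qquad c(r)=-\delta(r^2-r_0^2)<0\ \text{ on }I_+,$$
where $c_-$ does not depend on $\delta,\delta'$. Let $\eta$ be twice the largest critical value of $H|_V$. It tends to zero with $\delta,\delta'$.

All our Floer data will equal $(H\beta,J_0)$ on $N_\pm$ and near $\partial M$. By [AS, Lemma 7.2], solutions stay away from $\partial M$.

**Lemma 2.** Let $N$ be the middle half of $N_\pm$. There is $\hbar_\pm>0$ such that every solution meeting $\{r=r_\pm\}$ has energy at least $\hbar_\pm$ on $u^{-1}(N)$. The constant depends only on $H|_{N_\pm}$, on $J_0$ and on the four surfaces.

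*Proof.* Let $e$ be the energy on $u^{-1}(N)$, and let $N'$ be the middle half of $N$. Cover $\Sigma$ by its ends and finitely many compact annuli, each fibred by circles $\gamma$ parallel to an end. These circles satisfy $1\le|\int_\gamma\beta|\le2$.

Suppose $u(\gamma(0))\in N'$. As long as $u\circ\gamma$ stays in $N$, put
$$\theta(t)=\int_0^t\gamma^*\beta,\qquad v(t)=\phi_H^{-\theta(t)}\big(u(\gamma(t))\big).$$
Then $|v'|\le C|du-X_H\beta|$. If $u\circ\gamma$ leaves $N$, then $v$ travels from $N'$ to $\partial N$, because the flow preserves $r$. Otherwise $v(1)=\phi_H^{-\theta(1)}(v(0))$, which is a definite distance from $v(0)$ by Lemma 1(a) and compactness.

In both cases the length of $v$ has a uniform positive lower bound. Cauchy–Schwarz and Fubini now give
$$\operatorname{area}\big(u^{-1}(N')\big)\le C'e.$$

The graph of $u$ is holomorphic for the almost complex structure on $\Sigma\times N$ determined by $J_0$ and $H\beta$. Use the Hermitian metric in which the horizontal and vertical spaces are orthogonal. This geometry is bounded, being translation invariant on the ends. The area of the graph inside $\Sigma\times N'$ is at most $(C'+1)e$. If the graph meets $\{r=r_\pm\}$, the monotonicity lemma bounds this area below by a positive constant. ∎

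The constant $\hbar_-$ does not depend on $\delta,\delta'$. We fix $\delta,\delta'$ and then $\kappa>0$ so that $(H,J_0)\in\mathcal U$ and
$$\eta+\kappa<\min(c_-,\hbar_-),\qquad \kappa<\hbar_+.\tag{2}$$
Perturb $J_0$ to an autonomous $J$, away from $N_\pm$ and $\partial M$, so that $(H,J)\in\mathcal U$ is Morse–Smale on $V$.

For each $\phi\in\mathcal G$ and $w\in\{1,2\}$, perturb $wH$ in $\{r<\min I_-\}$ to make it nondegenerate. Take this time-dependent perturbation to have $C^0$-norm less than $\kappa/4$. Choose a generic twisted-periodic $J_t$ in that region, equal to $J$ elsewhere.

On the continuation cylinder and the pair of pants, cut these Hamiltonian perturbations off along the ends. Extend the almost complex structures, keeping them equal to $J$ on $\{r\ge\min I_-\}$. Then add a very small compactly supported Hamiltonian term $K'$, vanishing on $N_\pm$ and near $\partial M$. Since $H\,d\beta\le0$, the curvature term in (1) is at most $\kappa$ for every $u$ and every $\Sigma'$.

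Call a generator *inner* if it is not in $V$.

### 3.3. Confinement

Let $r_1\in\operatorname{int}I_\pm$ be a regular value of $r\circ u$, and put $\Sigma_1=u^{-1}\{r\ge r_1\}$. If $\xi$ is positively tangent to $\partial\Sigma_1$, then $j\xi$ points inward. Floer's equation and the contact type condition give
$$\lambda\big(du(\xi)-\beta(\xi)X_H\big)=-d(r\circ u)(j\xi)\le0.$$
Hence $u^*\lambda-H\beta\le-c(r_1)\beta$ along $\partial\Sigma_1$.

Apply Stokes' theorem to (1). An input $y$ in $\Sigma_1$ contributes $-wH(y)\le0$, and an output in $\Sigma_1$ contributes at most $\eta$. Therefore
$$E(u|\Sigma_1)\le\kappa-c(r_1)\int_{\partial\Sigma_1}\beta+\begin{cases}\eta&\text{if $\Sigma_1$ contains the output,}\\0&\text{otherwise.}\end{cases}\tag{3}$$

*Suppose the output lies in $U^+$.* Choose $r_1\in I_+$ below the middle half of $I_+$. Then $\Sigma_1$ has only input ends, so
$$\int_{\partial\Sigma_1}\beta=\int_{\Sigma_1}d\beta-\sum_{\text{inputs in }\Sigma_1}w\le0.$$
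As $c(r_1)<0$, we get $E(u|\Sigma_1)\le\kappa<\hbar_+$. By Lemma 2, $u$ misses $\{r=r_+\}$. Since $\Sigma$ is connected, $u$ lies in $U^+$.

*Suppose the output lies in $V$.* Choose $r_1\in I_-$. If some input is inner, Stokes' theorem on $\Sigma\setminus\Sigma_1$ gives
$$\int_{\partial\Sigma_1}\beta=\sum_{\text{inner inputs}}w-\int_{\Sigma\setminus\Sigma_1}d\beta\ge1.$$
Then (3) gives $0\le\kappa+\eta-c_-$, contradicting (2). So all ends lie in $V$, and (1) gives $E(u)\le\eta+\kappa<\hbar_-$. By Lemma 2, $u$ misses $\{r=r_-\}$ and lies in $V$.

*Regularity.* Trajectories with output in $V$ are regular by Lemma 1(b). All other trajectories pass through the region where $J_t$ is generic.

On the two remaining surfaces there is an a priori energy bound. By the proof of Lemma 2, each circle of an end that is mapped into $N_\pm$ costs a definite amount of energy. So there is a compact part of $\Sigma$ which no solution maps entirely into $N_-\cup N_+$. A generic $K'$ supported over a neighbourhood of this part achieves regularity. This proves part 1.

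### 3.4. The exact sequence

By part 1, projecting onto the generators in $U^+$, in $V$ or in $U^+\cap V$ commutes strictly with the differential, the continuation map and the product.

The quotient for $U^+$ is the Floer complex of $(U,\phi)$, with its operations. Indeed, extend $h$ from $N_+$ over the completion of $U$, with small positive and eventually constant slope. Then §3.3 confines the curves in the completion to $U^+$ as well.

By Lemma 1(b), the other two quotients are the Morse complexes $C^*(V)$ and $C^*(U^+\cap V)$. They compute $H^*(W)$ and $H^*(Y)$, and the projection between them induces restriction. The sequence
$$0\to CF^*(M,\phi)\to CF^*(U,\phi)\oplus C^*(V)\to C^*(U^+\cap V)\to0$$
is exact by inspection of generators.

For $\phi=\mathrm{id}$, take the inner perturbations autonomous and Morse–Smale, within $\mathcal U$. Then all four complexes are Morse complexes, and the maps are restrictions. This proves part 2.

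### 3.5. The product on the Morse quotients

The product in the theorem is the pair-of-pants map followed by the inverse of the continuation map from $w=1$ to $w=2$. So it remains to show that on $H^*(V)$ the continuation map is the identity and the pair-of-pants map is the cup product. The argument for $U^+\cap V$ is the same.

Represent a class in $H^*(V)$ by a generic dual cycle relative to $\partial V$. Count Floer cylinders with output in $V$ which send a marked point to this cycle. These cylinders are gradient lines, so the count is the Morse-theoretic cup product with the class.

Now impose the same constraint on the continuation cylinder or the pair of pants, and move the marked point along a path from an input to the output. All the curves involved, and all pieces of their broken limits, lie in the interior of $V$ by §3.3. The resulting chain homotopies show that the continuation map is $H^*(V)$-linear and the pair-of-pants map is $H^*(V)$-bilinear. It therefore suffices to evaluate them on the class $1$, the sum of the local minima.

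By Lemma 1(c), both operations preserve the Morse grading. So only solutions with all ends at local minima contribute. If $K'=0$, these have energy zero, because $H$ vanishes at the minima and $H\,d\beta\le0$. Hence they are constant.

The linearised operator at such a constant has index zero. It is injective, by (1) applied to the positive definite quadratic part of $H$. Deforming that quadratic form to a Hermitian one makes the operator complex linear, so the constant counts with sign $+1$. By compactness and the implicit function theorem, the count is unchanged for small $K'$. Thus $1\mapsto1$ and $1\otimes1\mapsto1$. This proves Theorem A. ∎

### 3.6. The kernel of $\rho$

**Lemma 3.** For small $\varepsilon>0$ there is an exact sequence, whose first map is continuation,
$$\cdots\to HF^*(U,\phi;-\varepsilon)\to HF^*(U,\phi;\varepsilon)\xrightarrow{\rho}H^*(Y)\to HF^{*+1}(U,\phi;-\varepsilon)\to\cdots.$$

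*Proof.* On the completion of $U$, choose $H^-\le H$ which equals $H$ for $r\le\max I_-$. Beyond that level, take it to be a function of $r$ with small negative, eventually constant derivative. Use the same inner perturbations. Its generators are exactly the inner generators of $H$.

Take a monotone homotopy from $H^-$ to $H$ which is constant on $\{r\le\max I_-\}$. Consider a trajectory of $H^-$, of $H$, or of the homotopy, with inner input. Inequality (3) holds for $r_1\in I_-$, with $\beta=dt$ and $\kappa=0$. As in §3.3, the output must be inner.

Then $\int_{\partial\Sigma_1}dt=0$, so $E(u|\Sigma_1)=0$. Thus $d(r\circ u)$ vanishes on $\partial\Sigma_1$. Since $r_1$ is a regular value, $\Sigma_1$ is empty.

All these trajectories therefore lie where the three equations coincide, and the rigid continuation solutions are stationary. So the continuation map is the inclusion of the inner subcomplex. This subcomplex is the kernel of the projection defining $\rho$. ∎

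## 4. Fractional twists

Let $m\ge2$, and let $(U,\lambda)$ be a Liouville domain whose Reeb flow on $Y$ is a free action of $\mathbb R/m\mathbb Z$. Suppose $g$ generates a free $\mathbb Z/m$-action on $U$, preserves $\lambda$, and restricts to the time $-1$ Reeb flow on $Y$. Choose a $g$-invariant function $k$ equal to $r$ near $Y$, and put
$$\tau=g\circ\phi^1_k\in\mathcal G.$$
Up to inversion, this is a fractional fibered twist in the sense of [CDK].

The Dehn twist is the case $U=D^*S^n$, $m=2$, with $g$ induced by the antipodal map. Here $\lambda$ is rescaled so that the geodesic flow has period 2.

Write $R_d=HF^*(U,\tau^d;\varepsilon)$ for $d\in\mathbb Z$, and $R=\bigoplus_{d\ge0}R_d$. The idea of generating periodicity by multiplying with one class appears, for symplectic homology, in [Ue].

**Proposition 4.**

(a) $R_d=0$ for $-m<d<0$, and $\rho:R_1\to H^*(Y)$ is an isomorphism. Put $S=\rho^{-1}(1)\in R_1$.

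(b) There is a central element $T\in R_m$ such that, for every $d\ge1$, the sequence
$$0\to R_{d-m}\xrightarrow{T}R_d\xrightarrow{\rho}H^*(Y)\to0$$
is exact and is split by $S^{d-1}R_1$. The first term is $HF^*(U,\tau^d;-\varepsilon)$. Consequently
$$R=\bigoplus_{j\ge0}T^j\Big(R_0\oplus\bigoplus_{i\ge0}S^iR_1\Big),\tag{4}$$
where $T^jR_0\cong H^*(U)$ and $T^jS^iR_1\cong H^*(Y)$.

(c) Suppose $U$ is simply connected, $Y$ is connected, and $U$ has a complex volume form on which the Reeb circle acts with weight $\ell$ along $Y$. Grade $\tau$ trivially near $Y$. Then $T$ has degree $2\ell$.

*Proof.* Put $F_d(s)=HF^*(U,g^d;s)$. This depends only on $d$ modulo $m$, and the slope $s$ is allowed exactly when $s\notin d+m\mathbb Z$. The substitution $x(t)\mapsto\phi_k^{d\cdot t}(x(t))$ identifies
$$HF^*(U,\tau^d;s)\cong F_d(d+s).\tag{5}$$

This respects continuation maps and products. For products, cut the pair of pants along the two lines which carry the monodromies. Choose a function $\theta$ which jumps by $d$ and $d'$ across them and is the appropriate multiple of $t$ on each end. Then $u\mapsto\phi_k^\theta(u)$ identifies the Floer problem for $(\tau^d,\tau^{d'})$ with an admissible Floer problem for $(g^d,g^{d'})$.

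Let $-m<d<0$. By (F1), $R_d=F_d(d+\varepsilon)\cong F_d(0)$. This vanishes, because we can use the zero Hamiltonian and $g^d$ has no fixed points.

Let $T\in R_m=F_0(m+\varepsilon)$ be the continuation image of the unit of $F_0(\varepsilon)$. By (F2), multiplication by $T$ on either side is the continuation map
$$R_{d-m}=F_d(d-m+\varepsilon)\longrightarrow F_d(d+\varepsilon)=R_d.$$
So $T$ is central. By (F1), the source is isomorphic to $F_d(d-\varepsilon)=HF^*(U,\tau^d;-\varepsilon)$. Lemma 3 becomes a long exact sequence
$$\cdots\to R_{d-m}\xrightarrow{T}R_d\xrightarrow{\rho}H^*(Y)\to\cdots.$$

Taking $d=1$ proves (a). By Theorem A(3), $\rho(S^{d-1}x)=\rho(x)$ for $x\in R_1$. So $\rho$ is split surjective in every weight $d\ge1$, and the connecting maps vanish. This proves (b), with (4) following by induction on $d$.

For (c), take $d=m$ in (5). A constant orbit in the collar becomes a full Reeb circle, and its linearised flow is multiplied by a loop of Maslov index $\ell$. So (5) lowers cohomological degree by $2\ell$. The unit has degree zero in $F_0$, so $T$ has degree $2\ell$ in $R_m$. ∎

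For $D^*S^n$ we have $\ell=n-1$; this is the case $m=2$ of the computation in §7. Since $T$ acts by continuation, there is a ring isomorphism
$$R/(T-1)\cong SH^*(T^*S^n)\oplus\varinjlim_sF_1(s).\tag{6}$$
The two summands are the even and odd weight parts. A class of weight $d$ and degree $i$ has degree $i-d(n-1)$ in (6). On the first summand this is the usual grading.

## 5. Twisted loops

This section is purely topological, with coefficients in $\mathbb F_2$.

The fibration $P=\Lambda_0\sqcup\Lambda_1\to S^n$, $\gamma\mapsto\gamma(0)$, is the pullback of the free loop fibration of $\mathbb{RP}^n$. It has a fibrewise multiplication: follow $\gamma\in\Lambda_d$ by $(-1)^d\gamma'$. Intersecting over $S^n$ and then multiplying makes $\mathbb H_*=H_{*+n}(P)$ a ring [GS]. On $\Lambda_0$ this is the Chas–Sullivan product.

Put $\epsilon_2=1$, and $\epsilon_n=0$ for $n>2$.

**Lemma 5.** $\mathbb H_*\cong\mathbb F_2[a,S,\sigma]/(a^2,\ \sigma^2+1+\epsilon_naS^2)$, where $a,S,\sigma$ have degrees $-n$, $n-1$, $0$. The class $a$ lies on $\Lambda_0$, and $S,\sigma$ lie on $\Lambda_1$.

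*Proof.* Let $i:\Omega\mathbb{RP}^n\to P$ be the inclusion of a fibre. Intersection with this fibre is a ring map $I:\mathbb H_*\to H_*(\Omega\mathbb{RP}^n)$. Let $a$ be the class of one constant loop. Then $ax=xa=i_*I(x)$ and $a^2=0$.

Embed $Y=S^*S^n$ in $\Lambda_1$ as the half great circles. Let $b$ generate $H^{n-1}(Y)$. Then $b^2$ is $\epsilon_n$ times the class dual to a fibre of $Y\to S^n$; for $n=2$ this follows from $Y=\mathbb{RP}^3$. For $y\in H^*(Y)$, let $[y]\in\mathbb H_*$ be the image of its Poincaré dual. Put $S=[1]$ and $\sigma=[b]$, so that $[b^2]=\epsilon_naS$.

The product $[y][y']$ is the image of the dual of $y\times y'$ under concatenation $Y\times_{S^n}Y\to\Lambda_0$. The paths which retrace themselves form the fibrewise antidiagonal $\Delta\cong Y$. Its dual class is $b_1+b_2$, as one checks on a fibre $S^{n-1}\times S^{n-1}$.

On $\Delta$, concatenation is homotopic to the projection $Y\to S^n\subset\Lambda_0$. This projection sends the fundamental class to zero and the dual of $b$ to the unit. Applying this to $b_1+b_2$ and to $b_1(b_1+b_2)$ gives
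$$\sigma S+S\sigma=0,\qquad \epsilon_naS^2+\sigma^2=1.$$

The class $I(\sigma)$ is a point in the nontrivial component of $\Omega\mathbb{RP}^n$. The class $I(S\sigma)$ consists of the loops going out along a variable meridian and back along a fixed one. It is the polynomial generator of $H_*(\Omega S^n)$.

So the classes $I(S^j\sigma^e)$, with $j\ge0$ and $e\in\{0,1\}$, form a basis of $H_*(\Omega\mathbb{RP}^n)$. In particular $I$ is onto. By the Wang sequence, $i_*$ is injective with image $\ker I$. Hence the classes $S^j\sigma^e$ and $aS^j\sigma^e$ form a basis of $\mathbb H_*$. ∎

## 6. Proofs of Theorems B and C

**Proof of B(i).** Apply Proposition 4 with $m=2$ and $Y=S^*S^n$. We have $R_0=\mathbb K[a]/(a^2)$, and $\rho$ identifies $R_1$ with $H^*(Y)$ as an $R_0$-bimodule. The kernel of $\rho$ on $R_2$ is $TR_0$, which lives in degrees $2n-2$ and $3n-2$.

*Case 1: $n$ is even and $2\ne0$ in $\mathbb K$.* The Gysin sequence gives
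$$R_1=\mathbb KS\oplus(\mathbb K/2)\,aS\oplus\mathbb K\nu,\qquad|\nu|=2n-1.$$
In $R_1$ we have $aS=Sa$, $2aS=0$ and $a\nu=\nu a=0$. The elements $S\nu-\nu S$ and $\nu^2$ lie in $TR_0$, in degrees $2n-1$ and $4n-2$. So they vanish.

Thus the stated algebra maps to $R$. It is the direct sum of copies of $\mathbb K$ spanned by $T^jS^i$, $T^jS^i\nu$ and $T^ja$, and copies of $\mathbb K/2$ spanned by $T^jS^{i+1}a$. By (4), the map is an isomorphism.

*Case 2: $n$ is odd or $\operatorname{char}\mathbb K=2$.* Now $R_1$ is free on $S,\sigma,aS,a\sigma$, and $a$ commutes with these elements. The commutator $S\sigma-\sigma S$ lies in $TR_0$ in degree $n-1$, so it vanishes. By (4), $R$ is commutative and is generated by $a,S,\sigma,T$. Since $\rho(\sigma)^2=\epsilon_n\rho(a)$, we have
$$\sigma^2=c_0T+\epsilon_naS^2\quad\text{for some }c_0\in\mathbb K.\tag{7}$$

We claim that $c_0$ is a unit. If $\mathbb K=\mathbb Z$, all $R_d$ are free and we may reduce modulo each prime. So assume that $\mathbb K$ is a field and $c_0=0$.

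Then $a$ and $\sigma$ are nilpotent. Modulo nilpotents, the even weight part of (6) is generated by $S^2$, which has degree $2-2n$. Hence every class in $SH^{1-n}(T^*S^n)$ is nilpotent.

Since $S^n$ is spin, Viterbo's theorem gives a ring isomorphism $SH^*(T^*S^n)\cong H_{n-*}(\Lambda_0)$ [AbS, Ab]. For odd $n$, the loop homology ring is $\mathbb K[a,v]/(a^2)$ with $v\in H_{2n-1}(\Lambda_0)$ [CJY]. In characteristic two, $S\sigma\in H_{2n-1}(\Lambda_0)$ is not nilpotent, by Lemma 5. Either way we have a contradiction, so $c_0$ is a unit.

By (7), the map $\mathbb K[a,S,\sigma]/(a^2)\to R$ is now onto. In weight $d$, both sides are free of rank $2(d+1)$, using (4). So it is an isomorphism. ∎

**Proof of B(ii) and B(iii).** Let $U$ be a union of disjoint Weinstein disc bundles around the $L_i$. If $M$ is closed, (A) holds. If $M$ is a Liouville domain, then (E) holds after adding an exact form to the Liouville form, because $H^1(S^n)=0$.

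For $d\ge1$, Proposition 4 shows that
$$\rho:HF^*(U,\phi^d)=\prod_iR_{dk_i}\to H^*(Y)$$
is split surjective. The sequence of Theorem A therefore breaks into short exact sequences. It identifies $HF^*(M,\phi^d)$ with the stated fibre product, since $W\simeq M\setminus L$. Theorem A(3) identifies the product and the action of $H^*(M)$.

For one sphere and $\phi=\tau$, the splitting of $\rho$ gives
$$HF^*(M,\tau^d)\cong H^*(M\setminus L)\oplus TR_{d-2}.$$
Part (iii) now follows from (4). ∎

**Proof of Theorem C.** By (5), the wrapped groups and their products depend only on the parities of the exponents, and are given by the ring (6). Over $\mathbb F_2$, equation (7) reads $T=\sigma^2+\epsilon_naS^2$. So
$$R/(T-1)=\mathbb F_2[a,S,\sigma]/(a^2,\ \sigma^2+1+\epsilon_naS^2),$$
with $a,S,\sigma$ in cohomological degrees $n$, $1-n$, $0$. This is the ring of Lemma 5, with matching degrees and parities. ∎

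## 7. Proof of Theorem D

Put $\ell=n+1-m$. For $1\le j\le d/m$, set
$$B_j=\{f_m=0\}\setminus\{0\}\ \text{ if }jm<d,\qquad B_j=\{f_m=1\}\ \text{ if }jm=d.$$
We show that both sides of the theorem are isomorphic to
$$\bigoplus_{1\le j\le d/m}H_c^{*+2j\ell}(B_j).\tag{8}$$

**The Floer side.** The groups $HF^*(\mu^d)$ depend only on the link, as a contact submanifold of the sphere [Mc, §4]. The family $s^{-m}f(sx)$ and Gray stability identify the link of $f$ with that of $f_m$. So we may assume $f=f_m$.

We use the standard model of the Milnor fibration [Se1, §4c], [AA]. Its fibres are
$$U_\zeta=\{|x|\le1,\ f(x)=\zeta\,\psi(|x|)\},$$
where $|\zeta|>0$ is small, $\psi=1$ on $[0,\frac12]$ and $\psi=0$ near 1.

Scalar multiplication by $e^{i\theta}$ maps $U_\zeta$ to $U_{e^{im\theta}\zeta}$. Its generator is the sum of a horizontal vector and the fibrewise Hamiltonian field of its moment map. Rescale the Liouville form so that the Hopf flow has period $m$. Then
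$$\mu^{-1}=g\circ\phi_k^1,\qquad g(x)=e^{-2\pi i/m}x,\qquad k=|x|^2.$$
So $\tau=\mu^{-1}$ is a fractional twist as in §4. Since $n\ge2$, the fibre $U$ is simply connected and its boundary $Y$ is connected. The volume form $dx/df$ has weight $\ell$.

The space $B_j$ is homotopy equivalent to $Y$ if $jm<d$, and to $U$ if $jm=d$. Proposition 4 therefore gives
$$HF^*(\tau^d;-\varepsilon)\cong TR_{d-m}\cong\bigoplus_{1\le j\le d/m}H^{*-2j\ell}(B_j).$$
By (F3) and the universal coefficient theorem,
$$HF^*(\mu^d)\cong\bigoplus_jH_{2n-*-2j\ell}(B_j).$$
Poincaré duality on the oriented $2n$-manifolds $B_j$ gives (8).

**The arc side.** As in [LH], stratify $\mathcal X_d$ by the order $j$ of $\gamma=\gamma_jz^j+\cdots$. Necessarily $jm\le d$ and $\gamma_j\in B_j$.

For $1\le i\le d-jm$, the coefficient of $z^{jm+i}$ in $f(\gamma)$ is $df_m(\gamma_j)\gamma_{j+i}$ plus a polynomial in earlier coefficients. Moreover $df_m(\gamma_j)\ne0$. So the stratum $Z_0^\circ$ of order $j$ is an affine bundle over $B_j$, of complex rank
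$$(n+1)(d-j)-(d-jm)=nd-j\ell.$$
Thus $H_c^{*+2nd}(Z_0^\circ)$ is the $j$-th summand of (8).

Let $Z_0\subset\mathcal X_d$ be the set of arcs of order at least $j$. It remains to show that $H_c^*(Z_0^\circ)\to H_c^*(Z_0)$ is split injective. We may assume $Z_0\ne Z_0^\circ$, so that $d\ge(j+1)m>jm+1$.

For $s\in[0,1)$, let $Z_s$ be the set of arcs of order at least $j$ with
$$f(\gamma)=z^d+sz^{jm+1}.$$
Let $Z$ be the total space of this family, and let $Z^\circ\subset Z$ be the open subset of arcs of order exactly $j$.

For $s>0$, every arc in $Z_s$ has order exactly $j$, because $m\ge2$. Hence $Z^\circ\setminus Z_0^\circ=Z\setminus Z_0$. By the calculation above, $Z^\circ$ is an affine bundle over $B_j\times[0,1)$, so $H_c^*(Z^\circ)=0$.

The connecting map $H_c^*(Z_0^\circ)\to H_c^{*+1}(Z\setminus Z_0)$ is therefore an isomorphism. By naturality it factors through $H_c^*(Z_0)$, which gives the required splitting. So
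$$H_c^*(Z_0)\cong H_c^*(Z_0^\circ)\oplus H_c^*(Z_0\setminus Z_0^\circ),$$
and induction on $j$ gives (8). ∎

## References

[AA] B. Acu, R. Avdek, *Symplectic mapping class group relations generalizing the chain relation*, arXiv:1412.3789.

[Ab] M. Abouzaid, *Symplectic cohomology and Viterbo's theorem*, arXiv:1312.3354.

[AbS] A. Abbondandolo, M. Schwarz, *Floer homology of cotangent bundles and the loop product*, Geom. Topol. 14 (2010).

[APS] A. Abbondandolo, A. Portaluri, M. Schwarz, *The homology of path spaces and Floer homology with conormal boundary conditions*, J. Fixed Point Theory Appl. 4 (2008).

[AS] M. Abouzaid, P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010).

[BFLN] N. Budur, J. Fernández de Bobadilla, Q. T. Lê, H. D. Nguyen, *Cohomology of contact loci*, arXiv:1911.08213.

[BL] J. de la Bodega, E. de Lorenzo Poza, *The arc-Floer conjecture for plane curves*, arXiv:2308.00051.

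[CDK] R. Chiang, F. Ding, O. van Koert, *Non-fillable invariant contact structures on principal circle bundles and left-handed twists*, Internat. J. Math. 27 (2016).

[CJY] R. Cohen, J. Jones, J. Yan, *The loop homology algebra of spheres and projective spaces*, Progr. Math. 215 (2004).

[GS] K. Gruher, P. Salvatore, *Generalized string topology operations*, Proc. London Math. Soc. 96 (2008).

[He] D. Hein, *The Conley conjecture for irrational symplectic manifolds*, J. Symplectic Geom. 10 (2012).

[JYZ] M. Jeffs, Y. Yao, Z. Zhao, *Fixed point Floer cohomology of Dehn twists I: splitting formulas*, arXiv:2607.09981.

[JYZ0] M. Jeffs, Y. Yao, Z. Zhao, *Fixed point Floer cohomology and closed-string mirror symmetry for nodal curves*, arXiv:2307.08180.

[KK] J. Kim, M. Kwon, *Floer-theoretic entropy of exact symplectomorphisms*, arXiv:2608.21780.

[Kr] R. Krutowski, *On commutativity of the pair-of-pants product in Floer theory*, arXiv:2612.02002.

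[LH] E. de Lorenzo Poza, J. Huang, *Contact loci of semihomogeneous singularities*, arXiv:2506.18805.

[Mc] M. McLean, *Floer cohomology, multiplicity and the log canonical threshold*, Geom. Topol. 23 (2019).

[Pe] R. Pedrotti, *Fixed point Floer cohomology of disjoint Dehn twists on a $w^+$-monotone manifold with rational symplectic form*, arXiv:2203.05979.

[Se1] P. Seidel, *Graded Lagrangian submanifolds*, Bull. Soc. Math. France 128 (2000).

[Se2] P. Seidel, *Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II*, arXiv:1404.1352.

[Se3] P. Seidel, *The equivariant pair-of-pants product in fixed point Floer cohomology*, Geom. Funct. Anal. 25 (2015).

[SZ] D. Salamon, E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. 45 (1992).

[Ue] P. Uebele, *Periodic Reeb flows and products in symplectic homology*, arXiv:1512.06208.

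[Ul] I. Uljarević, *Floer homology of automorphisms of Liouville domains*, arXiv:1404.2128.

[Us] M. Usher, *Floer homology in disk bundles and symplectically twisted geodesic flows*, J. Mod. Dyn. 3 (2009).

[YZ] Y. Yao, Z. Zhao, *Product and coproduct on fixed point Floer homology of positive Dehn twists*, arXiv:2205.14516.
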